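\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\bO}{\bm\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Zonal symmetry of rotating Euler flows]{Rigidity of stationary and uniformly rotating Euler flows on the sphere in the Yudovich class}
\author{Claude}
\date{Autonomous unpublished manuscript}

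\begin{abstract}
Consider a solution of the incompressible Euler equation on the unit sphere whose vorticity is bounded and rotates rigidly with angular velocity $\bO\in\R^3$, possibly zero. We show that the flow is zonal unless the closed convex hull of its local angular velocities
\[
\xi(x)=x\times u(x)+\tfrac12\omega(x)\,x
\]
contains $s\bO$ for some $s\ge1$. Thus a wave cannot turn faster than all the fluid elements that carry it. The bound is optimal. It requires no smallness, no continuity of the vorticity, and no relation between vorticity and stream function. It follows that a non-zonal wave satisfies $|\bO|\le(\sup\omega-\inf\omega)/\sqrt3$. For waves with equatorial symmetry, or with $m$-fold symmetry and $m\ge3$, we obtain the sharp bound $|\bO|<\|\omega\|_{L^\infty}$.

The proof rotates a reflection plane. Streamline topology shows that the flow obeys the same local equation at two touching points, and an infinitesimal Steiner symmetrization carries the plane past the stagnation points.

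\bigskip
\noindent\textbf{Keywords}: Euler equation on the sphere, Rossby waves, vortex patches, zonal symmetry, moving planes.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}: 35Q31, 76B47, 76U60, 35B06.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The Euler equation on the sphere}
An ideal incompressible fluid on the unit sphere $\Sp\subset\R^3$ is governed by
\begin{equation}\label{Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla\psi\times x,\qquad-\Delta\psi=\omega .
\end{equation}
All differential operators are those of $\Sp$, and $\omega$ has mean zero. The rigid rotation $u=a\times x$ corresponds to $\psi=a\cdot x$ and $\omega=2a\cdot x$. The same equation describes a rotating planet if $\omega$ is read as the absolute vorticity.

A solution is \emph{uniformly rotating} if $\omega(t,x)=\omega_0(R_{-t}x)$, where $R_t$ is the group of rotations with angular velocity $\bO\in\R^3$. Writing $u_0$ and $\psi_0$ for the velocity and stream function of $\omega_0\in L^\infty(\Sp)$, this means that
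\begin{equation}\label{rot}
\Div\bigl(\omega_0\,(u_0-\bO\times x)\bigr)=0\qquad\text{in }\mathcal D'(\Sp).
\end{equation}
Stationary solutions have $\bO=0$. We call $\omega_0$ \emph{zonal} if it is invariant under all rotations about some axis. A zonal profile is stationary, so if it solves \eqref{rot} with $\bO\ne0$, it is invariant about the axis of $\bO$. The rigidity problem is to find the angular velocities for which \eqref{rot} has only zonal solutions. Suprema, infima and ranges of measurable functions are always the essential ones.

\subsection{Related work}
In the plane the problem has a precise answer. After the work of Fraenkel \cite{Fr} and Hmidi \cite{Hm}, G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} proved that a nonradial patch of unit vorticity can only rotate with $0<\Omega<\frac12$. Fan, Wang and Zhan \cite{FWZ1,FWZ2} found the thresholds for general vorticities in the disc and in the plane. Fan, Wang, Xie and Zhan \cite{FWXZ} then showed that a rotating profile in $C^1\cap L^1\cap L^\infty(\R^2)$ is radial whenever
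\begin{equation}\label{planar}
\Omega\le\tfrac12\inf\omega_0\qquad\text{or}\qquad\Omega\ge\tfrac12\sup\omega_0 .
\end{equation}

On the sphere many non-zonal waves are known, starting with those of Rossby and Haurwitz \cite{Ha}. Garc\'ia, Hassainia and Roulley \cite[Theorem~1.1]{GHR} proved that $m$-fold patches bifurcate from every spherical cap, at an angular speed equal to $\frac{m-1}{2m}$ times the jump of the vorticity.

The rigidity results on the sphere that we know are conditional or perturbative. Constantin and Germain \cite{CG} treat solutions of a semilinear equation whose nonlinearity is $C^1$ and has its derivative bounded on one side by the second nonzero eigenvalue of the Laplacian. Nualart \cite{Nu} works near a rigid rotation, and Constantin, Germain, Lin and Zhu \cite{CGLZ} work near the $3$-jet. For linear waves, bounds on the phase speed go back to Kuo \cite{Kuo} on the $\beta$-plane; see \cite{TH} for the sphere. Nonlinear wave speeds in a flat $\beta$-plane channel are studied in \cite{CLZ}.

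\subsection{Motivation and the main results}
The proof in \cite{FWXZ} rests on two facts. Under \eqref{planar} the vorticity in the rotating frame has one sign, and dilations of the plane provide a Pohozaev identity. Neither is available on the sphere, where the vorticity has mean zero in every frame and there is no scaling symmetry.

There is another way to read \eqref{planar}. Since $\omega_0/2$ is the angular velocity of a fluid element, it says that the angular velocity of a wave lies among those of the fluid. This reading makes sense on the sphere. Define the \emph{local angular velocity}
\begin{equation}\label{xi}
\xi(x):=x\times u_0(x)+\tfrac12\omega_0(x)\,x=\nabla\psi_0-\tfrac12(\Delta\psi_0)\,x\in\R^3 .
\end{equation}
It is the angular velocity of the unique rigid rotation that has the same velocity and vorticity at $x$ as the flow.

\begin{theorem}\label{main}
Let $\omega_0\in L^\infty(\Sp)$ have mean zero and satisfy \eqref{rot}. Let $e$ be a unit vector with $\bO\cdot e\ge0$, and assume one of the following:
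\begin{enumerate}
\item[(a)] $\sup_{\Sp}\xi\cdot e<\bO\cdot e$;
\item[(b)] $(x\cdot e)\,(2\bO\cdot x-\omega_0)>0$ almost everywhere.
\end{enumerate}
Then $\omega_0$ is zonal.
\end{theorem}

By separation of convex sets, part (a) says that for a non-zonal solution the closed convex hull of the range of $\xi$ meets $\{s\bO:s\ge1\}$. With $\bO=0$, part (b) says that a stationary vorticity which is positive on one hemisphere and negative on the other is zonal.

\begin{corollary}\label{cor}
Let $\omega_0$ be a bounded non-zonal solution of \eqref{rot}, and put $\omega_-=\inf\omega_0$ and $\omega_+=\sup\omega_0$. Then
\[
|\bO|^2\le\sup\bigl(|u_0|^2+\tfrac14\omega_0^2\bigr)\le|\omega_-|\,\omega_++\tfrac14\|\omega_0\|_{L^\infty}^2\le\tfrac13(\omega_+-\omega_-)^2 .
\]
\end{corollary}

Under either of the two symmetries that are customary in this subject, we find the exact threshold in terms of the size of the vorticity.

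\begin{theorem}\label{sym}
Let $\omega_0\in L^\infty(\Sp)$ have mean zero and satisfy \eqref{rot} with $\bO=\Omega e_3$. Assume that $\omega_0$ is odd in $x_3$, or that it is invariant under the rotation by $2\pi/m$ about $e_3$ for some $m\ge3$. If
\[
|\Omega|\ge\|\omega_0\|_{L^\infty},
\]
then $\omega_0$ is zonal. For every $\theta<1$, each of the two classes contains a non-zonal solution with $|\Omega|>\theta\|\omega_0\|_{L^\infty}$.
\end{theorem}

The odd class is the same as the class of all flows in a hemisphere with an impermeable wall.

\begin{remark}
Theorem~\ref{main}(a) is optimal in two respects. Let $Y$ be a spherical harmonic of degree $l\ge2$ that depends on the longitude. The Rossby--Haurwitz profile $\psi_0=x_3+\varepsilon Y$ solves \eqref{rot} with
\[
\bO=\Bigl(1-\frac2{l(l+1)}\Bigr)e_3,\qquad\xi=e_3+O(\varepsilon).
\]
Taking $e=e_3$, $l$ large and $\varepsilon$ small shows that the supremum in (a) cannot be multiplied by any factor less than one. Taking $e=-e_3$ shows that the condition $\bO\cdot e\ge0$ cannot be dropped.
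\end{remark}

\begin{remark}
Suppose that a planet rotates at the rate $\gamma$ and carries a non-zonal wave with relative angular phase speed $c$. Let $U$ be the relative eastward velocity, $\zeta$ the relative vorticity and $\vartheta$ the latitude, and set $\varpi=U\cos\vartheta+\frac12\zeta\sin\vartheta$. Theorem~\ref{main} with $e=\pm e_3$ gives
\[
\min\{-\gamma,\inf\varpi\}\le c\le\max\{-\gamma,\sup\varpi\}.
\]
This bounds the speed of Rossby waves of any amplitude, including waves with critical layers and closed eddies. At small scales near the north pole, $\xi\cdot e_3$ reduces to $\omega_0/2$, and one recovers the thresholds in \eqref{planar}.
\end{remark}

\begin{remark}
Corollary~\ref{cor} applies to every measurable patch. If the jump is $1$ and the patch covers a fraction $\theta\le\frac12$ of the sphere, it gives $|\bO|\le\frac12\sqrt{(1-\theta)(1+3\theta)}$. By \cite{GHR} this is asymptotically sharp as $\theta\to0$, and the best constant $C$ in $|\bO|\le C(\omega_+-\omega_-)$ lies in $[1/2,1/\sqrt3]$. We expect $C=1/2$, but we prove this only for odd vorticities. We also leave open the case of equality in Theorem~\ref{main}(a).
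\end{remark}

\subsection{Outline of the proof}
Let $\Psi=\bO\cdot x-\psi_0$, and call $\{x\cdot e>0\}$ the north. Our hypotheses imply that $\Psi$ exceeds its mirror image in the north, and that it has no local minimum in the north and no local maximum in the south. We tilt the mirror until it contains the axis, following the method of moving planes \cite{Se,GNN,KP}. That method normally needs an equation $-\Delta\Psi=f(x,\Psi)$ with some regularity of $f$, and here there is none.

Near a point where $\nabla\Psi\ne0$, the vorticity is a bounded measurable function of $\Psi$, but the function depends on the point. As in \cite{FWXZ}, we record these functions in a Bernoulli function and use the absence of local minima to control the streamlines. Suppose that $\Psi$ touches its reflection at a pair of distinct points. We move a two-parameter family of planes, so that Hopf's lemma shows that neither point is stagnant. The planes already passed then join the two points through both the sublevel and the superlevel set. Hence the local nonlinearities agree. They cancel when $\Psi$ is used as a coordinate, as in the theory of water waves with discontinuous vorticity \cite{CS}, and the strong maximum principle applies.

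This leaves the stagnation points on the mirror itself. Near them the inequality can fail only through short arcs of superlevel sets whose midpoints lag behind the mirror. We push these arcs forward and compute the first variation. The vorticity contributes zero, while the Dirichlet energy and the rotation contribute with the same sign. This is an infinitesimal form of Brock's continuous Steiner symmetrization \cite{Br}, and the interaction of two arcs is handled as in \cite{CHVY,GPSY}. If $\bO\ne0$, the rotation term rules out such arcs at once. If $\bO=0$, we use unique continuation.

\subsection{Organization of the paper}
Sections~\ref{s2}--\ref{s4} study the reflections of $\Psi$ under two abstract hypotheses. Theorem~\ref{main} and Corollary~\ref{cor} are deduced in Section~\ref{s5}, and Theorem~\ref{sym} in Section~\ref{s6}. Pointwise bounds for the velocity are proved in Appendix~\ref{app}.

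\section{Streamline geometry and the Bernoulli function}\label{s2}

In Sections~\ref{s2}--\ref{s4}, the functions $\Psi$ and $\omega\in L^\infty(\Sp)$ satisfy
\begin{equation}\label{sys}
\Delta\Psi=\omega-2\bO\cdot x,\qquad\Div(\omega\,\nabla\Psi\times x)=0 .
\end{equation}
Thus $\Psi\in W^{2,p}$ for all $p<\infty$, and $\nabla\Psi$ is H\"older continuous. A point is \emph{regular} if $\nabla\Psi\ne0$ there, and \emph{critical} otherwise. For a unit vector $n$, set
\[
\Sigma_n=\{x\in\Sp:x\cdot n>0\},\qquad\sigma_nx=x-2(x\cdot n)n,\qquad w_n=\Psi-\Psi\circ\sigma_n .
\]
We fix a unit vector $e$ with $\bO\cdot e\ge0$. We call $\Sigma_e$ the north, $\Sigma_{-e}$ the south and $\partial\Sigma_e$ the equator. We assume that, for some $c>0$ and $C\ge0$,
\begin{gather}
w_e\ge c\,x\cdot e\quad\text{in }\Sigma_e,\tag{A}\label{A}\\
\sgn(x\cdot e)\,\Delta\Psi<C|\nabla\Psi|\quad\text{a.e. on }\Sp.\tag{B}\label{B}
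\end{gather}
All these assumptions are preserved by the substitution
\begin{equation}\label{flip}
\Psi(x)\mapsto-\Psi(-x),\qquad\omega(x)\mapsto-\omega(-x).
\end{equation}
It exchanges north with south and minima with maxima, and it replaces $w_n(x)$ by $w_n(-\sigma_nx)$. Each statement about the north therefore has a southern counterpart.

\subsection{The axis and the maximum principle}
Put $P=\int_{\Sp}\Psi\,x\dd S$. Then
\begin{equation}\label{moment}
P\cdot n=\int_{\Sigma_n}w_n\;x\cdot n\dd S .
\end{equation}

\begin{lemma}\label{axis}
We have $P\cdot e>0$, and $\bO$ is a nonnegative multiple of $P$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{A}. For $a\in\R^3$, let $K_a=(a\times x)\cdot\nabla$. Testing the second equation in \eqref{sys} with $a\cdot x$ gives $\int\omega K_a\Psi=0$. Since $K_a$ is a Killing field, $\int\Delta\Psi\,K_a\Psi=0$. Hence
\[
0=\int(\bO\cdot x)K_a\Psi\dd S=-\bO\cdot(a\times P)
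\]
for all $a$. So $\bO$ is parallel to $P$, and $\bO\cdot e\ge0$ fixes the sign.
\end{proof}

We choose coordinates in which $e_3=P/|P|$. Then $e\cdot e_3>0$ and $\bO=\Omega e_3$ with $\Omega\ge0$. Local extrema below are not required to be strict.

\begin{lemma}\label{mp}
There is no critical point on the equator and no local minimum of $\Psi$ in the north. Moreover, let $x\in\Sigma_e$ and $t=\Psi(x)$.
\begin{enumerate}
\item[(i)] If $x$ is on the boundary of an open disc on which $\Psi\ge t$, then $x$ is regular.
\item[(ii)] The point $x$ is in the closure of the component of $\{\Psi<t\}$ that contains $\sigma_ex$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{A}, $e\cdot\nabla\Psi\ge c/2$ on the equator. By \eqref{B}, $\Delta\Psi-V\cdot\nabla\Psi<0$ a.e. in the north for a bounded field $V$. Near a local minimum, the strong maximum principle \cite[Theorem~9.6]{GT} would make $\Psi$ constant, contrary to the strict inequality. In (i) we therefore have $\Psi>t$ on a smaller tangent disc. Hopf's lemma applies, since its barrier proof needs only the weak maximum principle \cite[Theorem~9.1]{GT}.

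For (ii), take $x'$ arbitrarily near $x$ with $\Psi(x')<t$. Let $D$ be the component of $\{\Psi<t\}\cap\Sigma_e$ containing $x'$. The minimum of $\Psi$ over $\overline D$ is less than $t$. It is attained at a point $y$ of the equator, because there is no local minimum in the north. By \eqref{A}, the connected set $D\cup\{y\}\cup\sigma_eD$ lies in $\{\Psi<t\}$. It contains $x'$ and $\sigma_ex'$. Since $\Psi(\sigma_ex)<t$ and $\sigma_ex'$ is near $\sigma_ex$, the claim follows.
\end{proof}

\subsection{Linked points}
By \eqref{sys}, the bounded form $\omega\dd\Psi$ is closed. Hence there is a Lipschitz Bernoulli function $H$ with
\[
\nabla H=\omega\nabla\Psi .
\]
A regular point $x$ has arbitrarily small neighbourhoods $N_x$ that are rectangles in $C^1$ coordinates of which $\Psi$ is one. On such a rectangle,
\begin{equation}\label{local}
H=F_x(\Psi),\qquad\omega=F_x'(\Psi)\quad\text{a.e.},
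\end{equation}
with $F_x$ Lipschitz. At regular points we redefine $\omega(x)$ as the upper derivative of $F_x$ at $\Psi(x)$. This gives a Borel function there and changes $\omega$ only on a null set.

Almost every value of a $W^{2,p}$ function of two variables with $p>2$ is regular \cite{DP}. A regular level set of $\Psi$ is a finite union of disjoint Jordan curves, which we call \emph{streamlines}. By \eqref{local}, $H$ is constant on each of them.

Let $x,y$ be regular points with $\Psi(x)=\Psi(y)=t$, where $t$ may be a critical value. We call them \emph{linked} if both lie in the closure of one component of $\{\Psi<t\}$ and both lie in the closure of one component of $\{\Psi>t\}$. Two points of a streamline are always linked.

\begin{lemma}\label{link}
Let $x,y$ be linked at the level $t$. For every regular value $s$ sufficiently near $t$, the arcs $N_x\cap\{\Psi=s\}$ and $N_y\cap\{\Psi=s\}$ lie on one streamline. Consequently $F_x=F_y$ near $t$, and $\omega(x)=\omega(y)$.
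\end{lemma}

\begin{proof}
Join the lower halves of $N_x$ and $N_y$ by a compact path in $\{\Psi<t\}$, and the upper halves by a compact path in $\{\Psi>t\}$. For $s$ near $t$, these paths lie in $\{\Psi<s\}$ and $\{\Psi>s\}$ respectively. So the two arcs border the same component $U$ of $\{\Psi<s\}$ and the same component $E$ of $\{\Psi>s\}$. By the Jordan curve theorem, the streamline through the first arc separates $U$ from $E$. It therefore contains $\partial U\cap\partial E$, and with it the second arc. Thus $F_x(s)=F_y(s)$ for a dense set of $s$ near $t$, and continuity finishes the proof.
\end{proof}

\subsection{Comparison at regular points}
We use two known facts about $\Div(\mathsf A\nabla\,\cdot\,)$ in a planar domain, where $\mathsf A$ is symmetric, uniformly elliptic and H\"older continuous.

First, let $d\ge0$ be a $C^1$ weak solution of $\Div(\mathsf A\nabla d)\le Cd$, with $d\not\equiv0$. Then $d>0$ in the interior \cite[Theorem~8.19]{GT}. Also $\nabla d\ne0$ at any zero of $d$ on a smooth part of the boundary up to which $d$ is $C^1$ \cite{AN,RSS}. Second, a weak solution of $\Div(\mathsf A\nabla d)=0$ that vanishes on an open set vanishes identically \cite{Al}.

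\begin{lemma}\label{compare}
Let $\bO\cdot n\ge0$. Let $x$ be a regular point at which $w_n=0$ and $\nabla w_n=0$, and suppose that $x$ and $\sigma_nx$ are linked. Then $w_n$ vanishes near $x$ in each of the following cases:
\begin{enumerate}
\item[(i)] $x\in\overline{\Sigma_n}$ and $w_n\ge0$ in $\Sigma_n$;
\item[(ii)] $\bO=0$ and $x$ is in the closure of the interior of $\{w_n=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose latitude and longitude $(r,\alpha)$ so that $r=0$ at $x$ and $\partial_\alpha$ points along $\nabla\Psi(x)$. If $x\in\partial\Sigma_n$, then $\nabla\Psi(x)$ is tangent to $\partial\Sigma_n$, and we can arrange that $\Sigma_n=\{r>0\}$. Define $h,\tilde h\in W^{2,p}$ on a small rectangle around $(0,\Psi(x))$ by
\[
\Psi(r,h(r,t))=t,\qquad(\Psi\circ\sigma_n)(r,\tilde h(r,t))=t .
\]
The function
\[
\mathcal L(r,p_1,p_2)=\frac{1+p_1^2\cos^2r}{2p_2\cos r}
\]
has a positive definite Hessian in $(p_1,p_2)$ for $p_2>0$, with determinant $p_2^{-4}$. Since $\Psi_\alpha=1/h_t$ and $\Psi_r=-h_r/h_t$, the chain rule gives
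\[
\Div_{r,t}\mathcal L_p(r,\nabla h)=-\cos r\,\Delta\Psi=\cos r\,\bigl(g(r,h)-F_x'(t)\bigr),
\]
where $g$ is the function $y\mapsto2\bO\cdot y$. By Lemma~\ref{link}, the same equation holds for $\tilde h$ with $\tilde g=g\circ\sigma_n$ in place of $g$. The rough term cancels in the difference $d=\tilde h-h$:
\[
\Div(\mathsf A\nabla d)=\cos r\,\bigl(\tilde g(r,\tilde h)-g(r,h)\bigr),\qquad
\mathsf A=\int_0^1\mathcal L_{pp}(r,\nabla h+s\nabla d)\dd s .
\]
Both $d$ and $\nabla d$ vanish at $(0,\Psi(x))$.

In case (i), restrict to $r>0$ if $x\in\partial\Sigma_n$. Then $d\ge0$ and $\tilde g\le g$, so the right side is at most $Cd$. The first fact above gives $d\equiv0$. Since $w_n$ is odd under $\sigma_n$, it vanishes on a full neighbourhood of $x$. In case (ii) the right side is zero, and the second fact applies.
\end{proof}

\section{Strict reflection inequalities}\label{s3}

Define
\[
\cP=\{n\in\Sp:w_n\ge0\text{ in }\Sigma_n\},\qquad q(n,x)=\frac{w_n(x)}{x\cdot n}.
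\]
The set $\cP$ is closed. Since $\Psi\in C^1$, the function $q$ extends continuously to $\{x\cdot n\ge0\}$, with the value $2n\cdot\nabla\Psi(x)$ when $x\cdot n=0$. By \eqref{A}, $\cP$ contains a neighbourhood of $e$.

Let $D$ be an open disc in the plane $e^\perp$ such that $0\in D$ and $(e+v)\cdot e_3>0$ for all $v\in\overline D$. We call such a disc \emph{admissible}, and we write
\[
\cB(D)=\Bigl\{\frac{e+v}{|e+v|}:v\in D\Bigr\}.
\]
This is a smooth, geodesically convex neighbourhood of $e$. Both $n\cdot e$ and $n\cdot e_3$ are positive on its closure.

\begin{proposition}\label{strict}
Let $\cB=\cB(D)$ with $D$ admissible, and assume that $\overline\cB\subset\cP$. Let $n\in\overline\cB$. Then $w_n>0$ in $\Sigma_n$, and $q(n,x)>0$ at every regular point $x\in\partial\Sigma_n$.
\end{proposition}

\begin{proof}
Suppose that $x\in\Sigma_n$ and $w_n(x)=0$. Put $y=\sigma_nx$ and $t=\Psi(x)=\Psi(y)$. Since $(x-y)\cdot e>0$, either $x$ is in the north or $y$ is in the south. By \eqref{flip} we may assume the former. The map $n'\mapsto\sigma_{n'}y$ is a diffeomorphism from $\{n':n'\cdot y<0\}$ onto $\Sp\setminus\{y\}$, and
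\begin{equation}\label{future}
\Psi(\sigma_{n'}y)\ge t\qquad\text{if }n'\in\overline\cB\text{ and }n'\cdot y<0 .
\end{equation}

\emph{Step 1. Interior planes.} If $n\in\cB$, then \eqref{future} makes $x$ a local minimum, contrary to Lemma~\ref{mp}. Hence $w_{n'}>0$ in $\Sigma_{n'}$ for all $n'\in\cB$, and we may assume that $n\in\partial\cB$.

\emph{Step 2. The touching points are regular.} Now \eqref{future} gives $\Psi\ge t$ on a domain whose boundary passes smoothly through $x$. By Lemma~\ref{mp}(i), $x$ is regular. As $w_n$ has a minimum at $x$, we have $\nabla w_n(x)=0$. So $y$ is regular too.

\emph{Step 3. They are linked.} Let $n_s$, $0\le s\le1$, be the geodesic from $n$ to $e$. It lies in $\cB$ for $s>0$, and $x\cdot n_s>0$ throughout. By Step 1, the path $\sigma_{n_s}x$ leads from $y$ to $\sigma_ex$ and lies in $\{\Psi<t\}$ for $s>0$. Together with Lemma~\ref{mp}(ii), this puts $x$ and $y$ in the closure of one component of $\{\Psi<t\}$.

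The path $\sigma_{n_s}y$ starts at $x$ and then lies in $\{\Psi>t\}$ as long as $y\cdot n_s<0$. If $y\cdot n_s$ reaches zero, the path arrives at $y$. Otherwise $y$ is in the south and the path ends at $\sigma_ey$, so the southern form of Lemma~\ref{mp}(ii) applies. In both cases $x$ and $y$ are in the closure of one component of $\{\Psi>t\}$.

\emph{Step 4. Conclusion.} By Lemma~\ref{compare}(i), the zero set of $w_n$ is open and closed in $\Sigma_n$. It is not all of $\Sigma_n$, by \eqref{moment} and $P\cdot n>0$. Hence it is empty.

Finally, let $x\in\partial\Sigma_n$ be regular with $q(n,x)=0$. Then $\nabla w_n(x)=0$, and $x=\sigma_nx$ is linked to itself. Lemma~\ref{compare}(i) makes $w_n$ vanish near $x$, which we have just excluded.
\end{proof}

\section{Passing the stagnation points}\label{s4}

Complete $e$ to an orthonormal basis $a,b,e$, and set
\begin{equation}\label{coord}
x(r,\alpha)=\sin r\,a+\cos r\,(\cos\alpha\,b+\sin\alpha\,e),\qquad n_\lambda=\cos\lambda\,e-\sin\lambda\,b .
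\end{equation}
Here $|r|<\pi/2$, and the north is $\{0<\alpha<\pi\}$. We have $x\cdot n_\lambda=\cos r\sin(\alpha-\lambda)$, and $\sigma_{n_\lambda}$ acts by $\alpha\mapsto2\lambda-\alpha$.

\begin{proposition}\label{pass}
Let $0<4\eta\le\lambda_0<\lambda_1\le\lambda_0+\eta$, with $\lambda_1<\pi/2$ and $n_{\lambda_1}\cdot e_3>0$. Assume that
\begin{equation}\label{ineq}
\Psi(r,\lambda+\tau)>\Psi(r,\lambda-\tau)
\end{equation}
for $0<\tau<\pi$ in the following two cases:
\begin{enumerate}
\item[(H1)] $0\le\lambda\le\lambda_0$;
\item[(H2)] $\lambda_0\le\lambda\le\lambda_1$, and either $\eta\le\tau\le\pi-\eta$ or $\cos r\le\eta$.
\end{enumerate}
Then $n_{\lambda_1}\in\cP$.
\end{proposition}

These hypotheses are in force for the rest of the section.

\subsection{Active arcs}
Regard $\Psi(r,\cdot)$ as a periodic function on $\R$. An \emph{arc} at $(r,t)$ is a component $I=(\alpha_-,\alpha_+)$ of $\{\alpha\in\R:\Psi(r,\alpha)>t\}$. If it is bounded, $m_I$ denotes its midpoint, $\ell_I$ its half-length, and $x_I^\pm=x(r,\alpha_\pm)$ its endpoints. We call $I$ \emph{active} if $\alpha_->0$ and $m_I<\lambda_1$. Let $\cA$ be the set of active arcs, and put $Q=(\lambda_0-2\eta,\lambda_0+3\eta)$.

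\begin{lemma}\label{arcs}
\begin{enumerate}
\item[(i)] An active arc has $m_I>\lambda_0$, $\ell_I<\eta$ and $\cos r>\eta$.
\item[(ii)] An arc $J$ that meets $Q$ without containing it is bounded. It is active unless $m_J\ge\lambda_1$.
\item[(iii)] If $0<\alpha<2\lambda_0$ and $t=\Psi(r,\alpha)$, then $x(r,\alpha)$ is in the closure of the component of $\{\Psi<t\}$ that contains $x(r,0)$. In particular, the endpoints of an active arc are linked if they are regular.
\end{enumerate}
\end{lemma}

\begin{proof}
An active arc has $0<\ell_I<m_I<\lambda_1$, and the two sides of \eqref{ineq} are equal for $(\lambda,\tau)=(m_I,\ell_I)$. This gives (i).

By (H1), $\Psi(r,\cdot)$ increases on $[0,\lambda_0]$. If $J$ meets $Q$ and $\inf J\le0$, it follows that $J\supset(0,\lambda_0]$. By (H1) with $\lambda=\lambda_0$, we then have $J\supset(0,2\lambda_0)\supset Q$. This proves (ii).

For (iii), the path $x(r,2\lambda-\alpha)$, $0\le\lambda\le\alpha/2$, lies in $\{\Psi<t\}$ by (H1). It joins $\sigma_ex(r,\alpha)$ to $x(r,0)$, so Lemma~\ref{mp}(ii) applies. By (i), this covers both endpoints of an active arc. The arc itself joins them in $\{\Psi>t\}$.
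\end{proof}

Adding a constant, we assume that $\Psi>0$. Let $\nu$ be the measure on arcs obtained by summing over the arcs at $(r,t)$ and integrating with respect to $\cos r\dd r\dd t$ over $t>0$. For each $r$, almost every $t$ is a regular value of the $C^1$ function $\Psi(r,\cdot)$. Hence $\Psi_\alpha\ne0$ at the endpoints of $\nu$-almost every bounded arc. Such arcs belong to local $C^1$ families parametrized by $(r,t)$. By the one-dimensional area formula, the arcs with an endpoint in $Q$ have measure at most $\int|\Psi_\alpha|\dd S<\infty$.

Pushing each active arc forward with speed $\lambda_1-m_I$ leads to the functional
\begin{equation}\label{T}
T(f)=\int_{\cA}(\lambda_1-m_I)\bigl[f(x_I^+)-f(x_I^-)\bigr]\dd\nu(I).
\end{equation}
The area formula gives $|T(f)|\le\eta\int|f||\Psi_\alpha|\dd S$. So $T$ is well defined and continuous on $L^1(\Sp)$. Clearly $T(\Psi)=0$. By Lemmas~\ref{arcs}(iii) and~\ref{link}, $T(\omega)=0$. Since $x_I^+-x_I^-=2\cos r\sin\ell_I\;n_{m_I}$, equation \eqref{sys} yields
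\begin{equation}\label{Tneg}
T(\Delta\Psi)=-4\Omega\int_{\cA}(\lambda_1-m_I)\cos r\,\sin\ell_I\;(n_{m_I}\cdot e_3)\dd\nu(I).
\end{equation}
The integrand is positive, because $n_{m_I}$ lies on the geodesic from $e$ to $n_{\lambda_1}$.

\subsection{The variation of the Dirichlet energy}

\begin{lemma}\label{steiner}
We have $T(\Delta\Psi)\ge0$. If equality holds, the midpoint is locally constant along every $C^1$ family of active arcs parametrized by $(r,t)$.
\end{lemma}

\begin{proof}
Let $M_\varepsilon\Psi(x)$ be the mean of $\Psi$ over the geodesic disc of radius $\varepsilon$ about $x$, and let $A_\varepsilon$ be the area of this disc. The difference $M_\varepsilon\Psi-\Psi$ is the convolution of $\Delta\Psi$ with a nonnegative radial kernel of radius $\varepsilon$ and mass $(1+o(1))\varepsilon^2/8$. Therefore
\begin{equation}\label{limit}
T(\Delta\Psi)=\lim_{\varepsilon\to0}8\varepsilon^{-2}\,T(M_\varepsilon\Psi).
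\end{equation}

For $\cos r>\eta$ and small $\varepsilon$, the disc about $x(r,\alpha)$ has the form $\{x(r',\beta):|\beta-\alpha|<\delta(r,r')\}$. The function $\delta$ is symmetric and satisfies $0\le\delta\le C\varepsilon<\eta$. The layer-cake formula gives
\[
A_\varepsilon T(M_\varepsilon\Psi)=\int_{\cA}\int(\lambda_1-m_I)\,G(I,J)\dd\nu(J)\dd\nu(I),
\]
where
\[
G(I,J)=|J\cap(\alpha_+-\delta,\alpha_++\delta)|-|J\cap(\alpha_--\delta,\alpha_-+\delta)| .
\]
Both windows lie in $Q$. So an arc $J$ that misses $Q$ or contains it contributes nothing, and the integral converges absolutely.

Let $J$ be bounded, put $\mu=m_J-m_I$, and let $\chi$ denote truncation to $[-\delta,\delta]$. Then
\begin{equation}\label{G}
G(I,J)=k(|\ell_J-\ell_I|)-k(\ell_J+\ell_I),\qquad k(s)=\chi(\mu+s)+\chi(\mu-s).
\end{equation}
If $\mu\ge0$, then $k$ is nonincreasing on $[0,\infty)$, and so $G\ge0$. Moreover, $G(J,I)=-G(I,J)$. By Lemma~\ref{arcs}(ii), the inactive arcs that contribute have $\mu>0$, and we may discard them. Symmetrizing over pairs of active arcs, we find
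\begin{equation}\label{pairs}
A_\varepsilon T(M_\varepsilon\Psi)\ge\frac12\int_{\cA}\int_{\cA}(m_J-m_I)\,G(I,J)\dd\nu(J)\dd\nu(I).
\end{equation}
The integrand is nonnegative, which proves the first assertion.

Now take a $C^1$ family of active arcs over a small closed disc $U$ of parameters $z=(r,t)$, with midpoints $m(z)$. Let $|z-z'|<c\varepsilon$, with $c$ and $\varepsilon$ small. Then
\[
|\mu|+|\ell_J-\ell_I|\le\varepsilon/2\le\delta,\qquad\ell_J+\ell_I\ge|\mu|+\delta,
\]
so \eqref{G} gives $G=2\mu$. Keeping only these pairs in \eqref{pairs}, we obtain
\[
A_\varepsilon T(M_\varepsilon\Psi)\ge\eta^2\iint_{z,z'\in U,\ |z-z'|<c\varepsilon}|m(z')-m(z)|^2\dd z\dd z' .
\]
By \eqref{limit}, $T(\Delta\Psi)\ge c'\int_U|\nabla m|^2$ for some $c'>0$. The second assertion follows.
\end{proof}

\subsection{Vanishing of the active set}

\begin{lemma}\label{null}
We have $\nu(\cA)=0$.
\end{lemma}

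\begin{proof}
If $\Omega>0$, compare \eqref{Tneg} with Lemma~\ref{steiner}. So assume that $\Omega=0$ and $\nu(\cA)>0$. Then $T(\Delta\Psi)=0$. Hence there is an open family of active arcs, with $\Psi_\alpha\ne0$ at their endpoints, that have a common midpoint $\lambda\in(\lambda_0,\lambda_1)$.

Write $\sigma=\sigma_{n_\lambda}$, and let $Z$ be the interior of $\{w_{n_\lambda}=0\}$. It contains the endpoints of these arcs. By (H2),
\[
Z\subset S\cup(-S),\qquad S=\{x(r,\alpha):|\alpha-\lambda|\le\eta,\ \cos r\ge\eta\}.
\]
The set $S$ is a $\sigma$-invariant closed topological disc in the north. A \emph{hill} will mean a component $E$ of $\{\Psi>t\}$, for a regular value $t$, such that $\sigma E=E$, $E\subset S$ and $\partial E\subset Z$.

\emph{Step 1. A streamline $\Gamma$ that contains $x$ and $\sigma x$ for some $x\in Z\cap S$ bounds a hill.} The set $\{y\in\Gamma\cap Z:\sigma y\in\Gamma\}$ is nonempty and open in $\Gamma$. It is closed by Lemma~\ref{compare}(ii). Hence $\Gamma\subset Z$ and $\sigma\Gamma=\Gamma$, and by connectedness $\Gamma\subset S$. The Jordan domain that $\Gamma$ bounds in $S$ is $\sigma$-invariant. By Lemma~\ref{mp}, $\Psi$ is larger in this domain than on $\Gamma$. So the domain is a hill.

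\emph{Step 2. A contradiction at the lowest level.} Choose an arc of our family whose level is a regular value of $\Psi$. Its endpoints are linked, so Lemma~\ref{link} and Step 1 produce a hill $E_0$. The hills that contain $E_0$ are nested. Let $E$ be their union and $t_*$ the infimum of their levels. Then $E\subset S$ is open, connected and $\sigma$-invariant, and $\Psi>t_*$ in $E$. Each point of $\partial E$ is a limit of boundary points of hills whose levels tend to $t_*$. Thus $\partial E\subset\overline Z$ and $\Psi=t_*$ on $\partial E$.

Take a disc in $E$ that touches $\partial E$ at a point $x$. By Lemma~\ref{mp}(i), $x$ is regular. Since $\nabla w_{n_\lambda}=0$ on $\overline Z$, so is $\sigma x$. Both points lie on $\partial E$, and they are linked by Lemma~\ref{arcs}(iii). Lemma~\ref{compare}(ii) now gives $x\in Z$.

Choose a regular value $t<t_*$ near $t_*$, and a point $x'\in Z$ near $x$ with $\Psi(x')=t$. By Lemma~\ref{link}, $x'$ and $\sigma x'$ lie on one streamline. By Step 1 it bounds a hill. This hill contains $x$, and therefore $E$. That contradicts the definition of $t_*$.
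\end{proof}

\begin{proof}[Proof of Proposition~\ref{pass}]
Suppose that $\Psi(r,\lambda_1+\tau)<\Psi(r,\lambda_1-\tau)$ for some $r$ and some $\tau\in(0,\pi)$. By (H2), either $\tau<\eta$ or $\tau>\pi-\eta$. The substitution \eqref{flip} preserves the hypotheses and exchanges these cases, so we may assume that $\tau<\eta$. For an open set of $(r,t)$ there is an arc that contains $\lambda_1-\tau$ but not $\lambda_1+\tau$. Its midpoint is less than $\lambda_1$, and it is active by Lemma~\ref{arcs}(ii). This contradicts Lemma~\ref{null}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s5}

\subsection{Rigidity under the abstract hypotheses}

\begin{proposition}\label{abstract}
If \eqref{sys}, \eqref{A} and \eqref{B} hold with $\bO\cdot e\ge0$, then $\Psi$ and $\omega$ are zonal.
\end{proposition}

\begin{proof}
Fix an admissible disc $D$, and put $\cB_s=\cB(sD)$ for $0<s\le1$. Let $s_*>0$ be the largest $s$ with $\overline{\cB_s}\subset\cP$. Suppose that $s_*<1$.

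For each basis as in \eqref{coord}, let $\lambda(s,b)\in(0,\pi/2)$ be the parameter at which $n_\lambda$ leaves $\cB_s$. It is continuous, and strictly increasing in $s$. Put $\lambda_0=\lambda(s_*,b)$. Choose $\eta>0$ so that $4\eta\le\lambda_0$ for all $b$ and there is no critical point with $|x\cdot e|\le\eta$. Then (H1) holds by Proposition~\ref{strict}.

Consider the compact set of all bases and all $(r,\tau)\in[-\frac\pi2,\frac\pi2]\times[0,\pi]$ with $\eta\le\tau\le\pi-\eta$ or $\cos r\le\eta$. On this set, the point $x(r,\lambda_0+\tau)$ either lies in $\Sigma_{n_{\lambda_0}}$ or is regular. By Proposition~\ref{strict},
\[
q\bigl(n_\lambda,x(r,\lambda+\tau)\bigr)>0
\]
there for $\lambda=\lambda_0$. By continuity, this persists for $\lambda_0\le\lambda\le\lambda(s,b)$ whenever $s>s_*$ is close enough to $s_*$. So (H2) holds with $\lambda_1=\lambda(s,b)$, and Proposition~\ref{pass} gives $\partial\cB_s\subset\cP$ for all such $s$. This contradicts the choice of $s_*$. Hence $s_*=1$.

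The sets $\cB(D)$ cover $\{n:n\cdot e>0,\ n\cdot e_3>0\}$. Since $\cP$ is closed, it contains every $n\perp e_3$ with $n\cdot e\ge0$. For these $n$ we have $P\cdot n=0$, and \eqref{moment} forces $w_n\equiv0$. Thus $\Psi$ is symmetric in every plane through $e_3$. By \eqref{sys}, so is $\omega$.
\end{proof}

\subsection{Verification of the hypotheses}

\begin{proof}[Proof of Theorem~\ref{main}]
The functions $\Psi=\bO\cdot x-\psi_0$ and $\omega=\omega_0$ satisfy \eqref{sys}. It remains to check \eqref{A} and \eqref{B}. Write $z=x\cdot e$.

In case (a), consider the operator
\[
Lf=\nabla z\cdot\nabla f-\tfrac12z\,\Delta f .
\]
It satisfies
\[
L\psi_0=\xi\cdot e,\qquad L(a\cdot x)=a\cdot e,\qquad L(f\circ\sigma_e)=-(Lf)\circ\sigma_e .
\]
So $L\Psi\ge\kappa$ for some $\kappa>0$, and $v=w_e-2\kappa z$ satisfies $Lv\ge0$. In the north this reads $\Delta v-2z^{-1}\nabla z\cdot\nabla v\le0$, with locally bounded coefficients. As $v=0$ on the equator, the strong maximum principle excludes a negative minimum. This proves \eqref{A}.

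In particular, $|\nabla\Psi|$ is bounded below near the equator, and \eqref{B} holds there for large $C$. Elsewhere it follows from $L\Psi>0$, which gives $\sgn(z)\Delta\Psi<2|\nabla\Psi|/|z|$.

In case (b), condition \eqref{B} holds with $C=0$. Moreover, $-\Delta w_e>0$ in the north and $w_e=0$ on the equator. The maximum principle and Hopf's lemma give \eqref{A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For the first inequality, assume that $\bO\ne0$, apply Theorem~\ref{main}(a) with $e=\bO/|\bO|$, and note that $|\xi|^2=|u_0|^2+\omega_0^2/4$. The second inequality is Lemma~\ref{speed}. For the third, let $A\ge B$ be the numbers $\omega_+$ and $|\omega_-|$ in order of size. Then $\frac13(A+B)^2-AB-\frac14A^2=\frac1{12}(A-2B)^2\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{sym}}\label{s6}

\subsection{Rigidity}
After rescaling, and reversing $e_3$ if necessary, we may assume that $\|\omega_0\|_{L^\infty}=1\le\Omega$. We may also assume that $\omega_0$ is not the zonal function $\sgn x_3$. Take $e=e_3$ and $\Psi=\Omega x_3-\psi_0$.

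Since $-\Delta\log(1+x_3)=1$ in the north, the function
\[
2\log(1+x_3)-(\psi_0-\psi_0\circ\sigma_e)
\]
is superharmonic there. It vanishes on the equator and is not identically zero. By Hopf's lemma it is at least $cx_3$ for some $c>0$. As $\Omega x_3\ge\log(1+x_3)$, condition \eqref{A} follows.

By \eqref{A}, Lemmas~\ref{odd} and~\ref{mfold}, and the substitution \eqref{flip}, there is no critical point in the band $\{|x_3|\le\frac12\}$. So \eqref{B} holds in the band. Outside it,
\[
\sgn(x_3)\Delta\Psi\le1-2\Omega|x_3|<0 .
\]
Proposition~\ref{abstract} shows that $\omega_0$ is zonal.

\subsection{Sharpness}
By \cite[Theorem~1.1]{GHR}, non-zonal $m$-fold patches bifurcate from $\sgn x_3$ at $|\Omega|=(m-1)/m$. Letting $m\to\infty$ settles the second class.

For the odd class we construct smooth waves in the northern hemisphere. Fix a small $z_0>0$ and put $\tau=(1-z_0)/(1+z_0)$. Let $g$ be smooth and nondecreasing, equal to $0$ below $z_0-\eta$ and to $1$ above $z_0+\eta$. Let $\mathcal G$ be the Dirichlet Green operator of the hemisphere, and write $\mathcal G[g(x_3)]=\bar\psi(x_3)$. Then
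\[
\bar\psi'(z)=\frac1{1-z^2}\int_z^1g ,
\]
which equals $(1+\tau)/2+O(\eta)$ on the band $B=\{|x_3-z_0|<3\eta\}$.

For $\Omega$ near $\tau$ and small $\eta$, the function $\bar\psi-\Omega x_3$ is therefore strictly increasing across $B$. So $g=f_\Omega(\bar\psi-\Omega x_3)$ on $B$, where $f_\Omega$ is extended by $0$ and $1$ and is smooth in both variables. Consider the equation
\begin{equation}\label{bif}
v=\mathcal G\Bigl[\mathbf 1_B\bigl(f_\Omega(\bar\psi-\Omega x_3+v)-g\bigr)\Bigr]
\end{equation}
for continuous functions $v$ that are even in $x_2$. If $v$ is a small solution, the bracket vanishes near $\partial B$. Then $-\Delta(\bar\psi+v)$ is smooth, has maximum $1$ and minimum $0$, and is locally a function of $\bar\psi+v-\Omega x_3$. Its odd extension solves \eqref{rot}.

The linearization of \eqref{bif} at $v=0$ is $\mathrm{Id}-\mathcal GV_\Omega$, with $V_\Omega=g'/(\bar\psi'-\Omega)\ge0$. On the $k$-th Fourier mode in longitude, $\mathcal G$ has a kernel $G_k(z,z')$ that is continuous near $(z_0,z_0)$. Using the variable $\artanh z$, one finds
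\[
G_0(z_0,z_0)=\tfrac12\log\tfrac1\tau,\qquad G_k(z_0,z_0)=\frac{1-\tau^k}{2k}\quad(k\ge1).
\]
As $\eta\to0$, the measure $V_\Omega\dd z$ concentrates at $z_0$. On each mode, $V_\Omega^{1/2}\mathcal GV_\Omega^{1/2}$ therefore differs by $o(1)$ in norm from a rank-one operator with eigenvalue
\[
\frac{G_k(z_0,z_0)}{(1+\tau)/2-\Omega}.
\]
At $\Omega=\tau$ this number exceeds $1$ for $k=0$, equals $1$ for $k=1$, and is less than $1$ for $k=2$. The eigenvalues decrease with $k$.

Hence there is $\Omega_\eta\to\tau$ at which the linearization has a one-dimensional kernel, spanned by a function $v_1$ in the mode $k=1$. The transversality condition holds because $\int(\partial_\Omega V_\Omega)v_1^2>0$. The Crandall--Rabinowitz theorem \cite{CR} gives a curve of solutions tangent to $v_1$. They are non-zonal, and their angular velocities are as close to $\tau$ as we wish. Since $\tau\to1$ as $z_0\to0$, Theorem~\ref{sym} is proved. \qed

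\appendix

\section{Potential estimates}\label{app}

Let $-\Delta\psi=\omega\in L^\infty(\Sp)$, and let $n$ be a unit tangent vector at $x$. Differentiating the Green function $-\frac1{4\pi}\log(1-x\cdot y)$ gives
\begin{equation}\label{BS}
n\cdot\nabla\psi(x)=\frac1{4\pi}\int K\omega\dd S,\qquad K(y)=\frac{n\cdot y}{1-x\cdot y}.
\end{equation}
For $0<\beta<\pi$, the set $\{K>\cot\beta\}$ is the cap of radius $\beta$ about $x\cos\beta+n\sin\beta$. Hence
\begin{equation}\label{cap}
\frac1{4\pi}\int_{\{K>\cot\beta\}}K\dd S=\frac12\int_0^\beta\cot s\,\sin s\dd s=\frac12\sin\beta .
\end{equation}

\begin{lemma}\label{speed}
If $\omega_-\le\omega\le\omega_+$ with $\omega_-<0<\omega_+$, then $|\nabla\psi|^2\le|\omega_-|\,\omega_+$.
\end{lemma}

\begin{proof}
Among functions with these bounds and mean zero, the integral in \eqref{BS} is largest for the one that equals $\omega_+$ on $\{K>\cot\beta\}$ and $\omega_-$ elsewhere. Here $\sin^2(\beta/2)=|\omega_-|/(\omega_+-\omega_-)$. By \eqref{cap}, the maximum is $\frac12(\omega_+-\omega_-)\sin\beta=(|\omega_-|\,\omega_+)^{1/2}$.
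\end{proof}

In the next two lemmas $|\omega|\le1$, and $\partial_z$ is the derivative with respect to $z=x_3$ at fixed longitude.

\begin{lemma}\label{odd}
If $\omega$ is odd in $x_3$, then $\partial_z\psi<1$ for $0<z\le\frac12$.
\end{lemma}

\begin{proof}
Put $c=\sqrt{1-z^2}$, and take $x=(c,0,z)$ and $n=(-z,0,c)$. The difference $K(y)-K(\sigma_{e_3}y)$ is a positive multiple of $y_3(c-y_1)$. With $D=\{y_1>c\}$, it follows that
\[
c\,\partial_z\psi\le\frac1{4\pi}\int K\sgn y_3\dd S-\frac1{2\pi}\int_DK\sgn y_3\dd S .
\]
The first term is $c/(1+z)$, because the potential of $\sgn y_3$ is $\log(1+z)$ for $z>0$.

We have $D=\{-K>c/z\}$, so \eqref{cap} gives $\int_D(-K)=2\pi z$. The southern half of $D$ has area $\pi(1-c)$. The second term, with its sign, is therefore at most $z-c(1-c)/z=z/(1+c)$. Finally,
\[
\frac c{1+z}+\frac z{1+c}<c
\]
is equivalent to $z+z^2<c$. This holds for $z\le\frac12$.
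\end{proof}

\begin{lemma}\label{mfold}
If $\omega$ is $m$-fold symmetric about $e_3$ with $m\ge3$, then $\partial_z\psi<1$ for $0<z\le\frac12$.
\end{lemma}

\begin{proof}
Use the coordinates $\rho=\artanh z$ and the longitude $\phi$, in which $\mathrm dS\le\mathrm d\rho\dd\phi$. Write the Green function in these coordinates, use $\int\omega=0$, and average over the symmetry. This gives
\[
(1-z^2)\partial_z\psi=\frac1{4\pi}\int\sgn(\rho'-\rho)\,\Pi\bigl(e^{-m|\rho'-\rho|+im(\phi'-\phi)}\bigr)\,\omega\dd S',\qquad\Pi(\zeta)=\frac{1-|\zeta|^2}{|1-\zeta|^2}.
\]
We may add a constant $\mu\in(0,1)$ to the kernel. Since $\Pi$ has mean $1$ on circles, taking absolute values gives
\[
(1-z^2)\partial_z\psi\le1-\mu z+\frac1{2\pi}\int_{\{\rho'<\rho\}}(\mu-\Pi)_+\dd\rho'\dd\phi' .
\]

For $0<s<1$, the set $\{\Pi>s\}$ is the disc with diameter $[-\frac{1-s}{1+s},1]$. Its polar radius satisfies $R(\vartheta)R(\vartheta+\pi)=\frac{1-s}{1+s}$, so the mean of $\log(1/R)$ is $\artanh s$. The last term above is thus $\frac1m\int_0^\mu\artanh s\dd s$. Choosing $\mu=\tanh(mz)$, we obtain
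\[
(1-z^2)\partial_z\psi\le1-\int_0^z\tanh(ms)\dd s\le1-\tfrac13\log\cosh(3z).
\]
The ratio $z^{-2}\log\cosh(3z)$ is decreasing. It exceeds $3$ at $z=\frac12$, because $\cosh\frac32>e^{3/4}$. Hence the right side is less than $1-z^2$.
\end{proof}

\end{document}
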